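\documentclass[runningheads]{llncs}
\usepackage{amsmath, amssymb}
\usepackage{url}

\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\DeclareMathOperator{\lists}{\tt lists}
\DeclareMathOperator{\concat}{\tt concat}
\newcommand{\ws}{\mathbf w}

\title{A short proof of the characterization of binary codes that do not preserve primitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Binary codes and primitivity: a short proof}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Up to conjugation, a binary code $\{x,y\}$ admits at most one primitive list of length at least two with an imprimitive concatenation, and one of the words $x$, $y$ occurs in that list only once. We give a short proof of this theorem in the full form stated by Holub, Ra\v ska and Starosta. Every part of it follows from one observation about the lexicographic order: if the concatenation is the $\ell$-th power of a primitive word whose greatest conjugate is $z$, then $z^{\ell-1}$ is a strict factor of $xy$ or of $yx$. The proof needs no analysis of interpretations, and it uses neither the Periodicity lemma nor the theorem of Lyndon and Sch\"utzenberger.
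\end{abstract}

\section{Introduction}

The words ${\tt aba}$ and ${\tt baab}$ do not commute, and yet the product ${\tt aba}\cdot{\tt baab}\cdot{\tt aba}$ is the square of ${\tt ababa}$. A classical theorem says that two non-commuting words allow essentially one such coincidence at most, and that it always has a very simple shape. The purpose of this paper is to give the theorem a simple proof.

The first result of this kind is due to R.~C.~Lyndon and M.-P.~Sch\"utzenberger \cite{lyndon1962}, who showed in 1962 that $x^jy^k=z^\ell$ with $j,k,\ell\geq 2$ forces $x$ and $y$ to commute. Arbitrary products of $x$ and $y$ were then studied by A.~Lentin and M.-P.~Sch\"utzenberger \cite{lentin}. The complete answer can be drawn from the classification of monoids with three generators by L.~G.~Budkina and Al.~A.~Markov \cite{budkina} and by J.-P.~Spehner \cite{spehner}, and it was proved directly by E.~Barbin-Le~Rest and M.~Le~Rest \cite{lerest} in 1985. See also H.~J.~Shyr and S.~S.~Yu \cite{shyryu} for the uniqueness among the words $x^jy^k$, and J.~Ma\v nuch \cite{manuch} for a treatment in terms of bi-infinite words.

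The simplest earlier proof known to us was found, and formalized in Isabelle/HOL, by \v S.~Holub, M.~Ra\v ska and \v S.~Starosta \cite{hrs,afp}, to whom we also owe the above history. Like \cite{lerest}, they compare a factorization of the power with its shifted copy. This leads to a case analysis of the ways in which the square of the longer word can be covered by $x$'s and $y$'s. A reduction to primitive roots and an induction by gluing then give the shape of the product. Its uniqueness is a separate argument, based on the parametric solution of $x^jy^k=z^\ell$.

We do not study overlaps at all. Instead, we ask where the lexicographically greatest conjugate of the product can start. It turns out that it can start only within one particular occurrence of $x$ and one particular occurrence of $y$, and that these two occurrences are adjacent. In an $\ell$-th power there are $\ell$ equally spaced starting points, and all of them must fit into this short segment. The shape of the product, its uniqueness, and the primitivity of the code words follow in a few lines each.

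The idea comes from the \emph{stackings} of L.~Louder and H.~Wilton \cite{louderwilton}, which in turn were inspired by A.~J.~Duncan and J.~Howie \cite{duncanhowie}; see also \cite{helferwise}. A stacking orders by height the passages of a closed path through each point of a graph. The part visible from above consists of arcs whose number is minus the Euler characteristic, which is one for a graph made of two loops. Our Theorem~\ref{th:key} carries this picture over to words, with the lexicographic order in the role of the height. No result of those papers is used. The other ingredients have precedents too. Greatest suffixes are the tool of M.~Crochemore and D.~Perrin \cite{crochemoreperrin} for critical factorizations, and unbordered conjugates appear in the short proof of the Lyndon--Sch\"utzenberger theorem by T.~Harju and D.~Nowotka \cite{harjunowotka}. Sorted rotations are linked to primitivity preserving morphisms by G.~Fici et al.\ \cite{fici}, who use the theorem proved here as a known result.

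\section{Basic facts and notation}\label{sec:notation}

Our notation follows \cite{hrs}. For a set $X$ of words, $\lists X$ is the set of finite sequences of elements of $X$. Such lists are printed in boldface or in square brackets, $\abs\ws$ is the number of entries of $\ws$, and $\concat\ws$ is the product of the entries. The set $X$ is a \emph{code} if $\concat$ is injective on $\lists X$. When we speak of a code $\{x,y\}$, we mean that $x\neq y$. A list is itself a word over the alphabet $X$, so the following notions apply to lists as well.

A nonempty word is \emph{imprimitive} if it equals $r^\ell$ for some $r$ and $\ell\geq 2$, and \emph{primitive} otherwise. The words $uv$ and $vu$ are \emph{conjugate}, or \emph{rotations} of each other. A prefix or a factor of $w$ is \emph{strict} if it is shorter than $w$. A \emph{border} of $w$ is a nonempty strict prefix of $w$ that is also its suffix, and a word with no border is \emph{unbordered}.

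For nonempty $r$, we write $r^\omega$ for the infinite word $rrr\cdots$. The suffix of an infinite word \emph{at position $n$} is obtained by deleting the first $n$ letters. We fix a linear order of the letters, and use $<$ for the lexicographic order, both on finite words of equal length and on infinite words. Note that $pS<pS'$ if and only if $S<S'$.

We rely only on the following four textbook facts (see \cite{lothaire}). Their proofs are recalled in Appendix~\ref{sec:appendix}.
\begin{description}
\item[(F1)] Every nonempty word is a power of a unique primitive word, its \emph{primitive root}. Two distinct nonempty words form a code if and only if their primitive roots differ.
\item[(F2)] The conjugates of $r^\ell$ are the $\ell$-th powers of the conjugates of $r$, so conjugation preserves primitivity. The $n$ rotations of a primitive word of length $n$ are pairwise distinct.
\item[(F3)] The greatest conjugate of a primitive word is unbordered.
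\item[(F4)] An unbordered factor of $r^\omega$ has length at most $\abs r$.
\end{description}

\section{Main theorem}\label{sec:main}

\begin{definition}
A \emph{witness} for a set $X$ of words is a primitive list $\ws\in\lists X$ with $\abs\ws\geq 2$ such that $\concat\ws$ is imprimitive. A set with no witness is called \emph{primitivity preserving}.
\end{definition}

Conjugate lists have conjugate concatenations. Hence, by (F2), any conjugate of a witness is a witness. Note also that a witness for $\{x,y\}$ contains both $x$ and $y$, since it is primitive and has at least two entries.

The following statement is Theorem~1 of \cite{hrs}.

\begin{theorem}\label{th:main}
Suppose that the code $B=\{x,y\}$ is not primitivity preserving. Then there are integers $j,k\geq 1$, at least one of them equal to $1$, such that the witnesses for $B$ are exactly the conjugates of $[x]^j[y]^k$. If $\abs y\leq\abs x$, then in addition
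\begin{itemize}
\item $j\geq 2$ implies that $j=2$, $k=1$, and $x$ and $y$ are both primitive;
\item $k\geq 2$ implies that $j=1$ and $x$ is primitive.
\end{itemize}
\end{theorem}

\begin{proof}
We use two properties of an arbitrary binary code $\{x,y\}$, which are proved below: the concatenation of a witness is shorter than $2\abs{xy}$ (Lemma~\ref{le:short}), and any two witnesses are conjugate (Lemma~\ref{le:unique}).

Take a witness $\ws$, and let $j\geq 1$ and $k\geq 1$ be the numbers of its entries equal to $x$ and to $y$, respectively. By Lemma~\ref{le:short},
\[
j\abs x+k\abs y<2\abs x+2\abs y .
\]
Thus $j=1$ or $k=1$, and consequently $\ws$ is conjugate with $[x]^j[y]^k$. All conjugates of this list are witnesses, and by Lemma~\ref{le:unique} there are no others.

Now write $x=u^e$ and $y=v^f$ with $u$ and $v$ primitive. By (F1), $\{u,v\}$ is a code. The list $[u]^{ej}[v]^{fk}$ is primitive and its concatenation is $x^jy^k$, so it is a witness for $\{u,v\}$. Lemma~\ref{le:short} gives
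\begin{equation}\label{eq:roots}
ej\abs u+fk\abs v<2\abs u+2\abs v ,
\end{equation}
whence $ej=1$ or $fk=1$. If $k\geq 2$, we get $e=j=1$, as required. If $j\geq 2$, we get $f=k=1$. In that case \eqref{eq:roots} and $\abs v=\abs y\leq\abs x=e\abs u$ yield $ej<2+e$. This means $e(j-1)<2$, so $e=1$ and $j=2$. \qed
\end{proof}

Both lemmas are derived in Section~\ref{sec:witness} from a single fact, to which we now turn.

\section{The greatest suffix and the main idea}\label{sec:idea}

Repeat a primitive list forever, and rank its entries by the infinite words that start with them. The entry of the highest rank is preceded by the highest ranked occurrence of the other code word. The greatest suffix has to start within these two entries, because a starting point in any other entry is beaten by the corresponding point in one of the two.

\begin{theorem}\label{th:key}
Let $B=\{x,y\}$ be a code, and let $\ws\in\lists B$ be primitive with $\abs\ws\geq 2$. Write $\concat\ws=r^\ell$ with $r$ primitive, and let $z$ be the greatest conjugate of $r$. Then $z^{\ell-1}$ is a strict factor of $xy$ or of $yx$.
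\end{theorem}

\begin{proof}
Let $\ws=[w_0,w_1,\dots,w_{m-1}]$, read all indices modulo $m$, and consider the infinite words
\[
T_i=w_i\,w_{i+1}\,w_{i+2}\cdots .
\]
The prefixes of $T_0,\dots,T_{m-1}$ of length $\ell\abs r$ are the concatenations of the $m$ rotations of $\ws$. Since $\ws$ is primitive and $B$ is a code, the words $T_0,\dots,T_{m-1}$ are pairwise distinct. Rotating $\ws$ changes neither $z$ nor $\ell$, so we may assume that $T_1$ is the greatest of them. Then, for $1\leq i<m$,
\begin{equation}\label{eq:top}
w_i=w_0\quad\Longrightarrow\quad T_i=w_0\,T_{i+1}<w_0\,T_1=T_0 .
\end{equation}
As $T_1>T_0$, this shows that $w_1\neq w_0$. Hence $\{w_0,w_1\}=\{x,y\}$.

We claim that the suffix $S$ of $T_0$ at a position $n$ with $\abs{w_0w_1}\leq n<\ell\abs r$ is never the greatest suffix of $T_0$. Indeed, $S$ starts within some $w_i$ with $2\leq i<m$, that is, $T_i=pS$ for a prefix $p$ of $w_i$. Let $h\in\{0,1\}$ be such that $w_h=w_i$. Then $T_h=pS'$, where $S'$ is again a suffix of $T_0$. We have $T_i<T_h$, by \eqref{eq:top} if $h=0$, and by the choice of $T_1$ if $h=1$. Therefore $S<S'$, which proves the claim.

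The suffixes of $T_0=r^\omega$ are the words $t^\omega$ with $t$ conjugate with $r$. The greatest one is thus $z^\omega$, and $T_0=qz^\omega$ for some $q$ with $\abs q<\abs r$. But then $z^\omega$ is also the suffix of $T_0$ at the position $\abs{qz^{\ell-1}}$, which is less than $\ell\abs r$. By the claim, $\abs{qz^{\ell-1}}<\abs{w_0w_1}$. Hence $qz^{\ell-1}$ is a strict prefix of $w_0w_1$. \qed
\end{proof}

For an illustration, take $\ws=[{\tt aba},{\tt baab},{\tt aba}]$ and ${\tt a}<{\tt b}$. Then $T_2<T_0<T_1$, $r={\tt ababa}$, $\ell=2$ and $z={\tt babaa}$. The greatest suffix of
\[
T_0=\underbrace{{\tt a\underline{b}a}}_{w_0}\;\underbrace{{\tt baa\underline{b}}}_{w_1}\;\underbrace{{\tt aba}}_{w_2}\;\cdots
\]
starts at the two underlined letters, and $w_0w_1={\tt a}\cdot z\cdot{\tt b}$.

\begin{remark}
Implication \eqref{eq:top} is an instance of the property of sorted rotations on which the Burrows--Wheeler transform \cite{bw} rests: occurrences of the same symbol are ordered in the same way as their continuations.
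\end{remark}

\section{The witness is short and unique}\label{sec:witness}

\begin{lemma}\label{le:short}
Let $\ws$ be a witness for a code $\{x,y\}$, and let $\concat\ws=r^\ell$ with $r$ primitive. Then
\begin{equation}\label{eq:length}
(\ell-1)\abs r<\abs{xy}\leq\ell\abs r .
\end{equation}
In particular, $\abs{\concat\ws}<2\abs{xy}$.
\end{lemma}

\begin{proof}
The first inequality follows from Theorem~\ref{th:key}. The second holds because $\ws$ contains both $x$ and $y$. Finally, $\ell\geq 2$ gives $\ell\abs r\leq 2(\ell-1)\abs r<2\abs{xy}$. \qed
\end{proof}

\begin{lemma}\label{le:unique}
Any two witnesses for a code $\{x,y\}$ are conjugate.
\end{lemma}

\begin{proof}
A witness $\ws$ contains both $x$ and $y$, so it has a conjugate starting with $[x,y]$ and a conjugate starting with $[y,x]$. In particular, both $xy$ and $yx$ are factors of $(\concat\ws)^\omega$. It is enough to show that two witnesses $\ws_1$ and $\ws_2$ starting with $[x,y]$ are equal.

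Let $\concat\ws_1=r_1^{\ell_1}$ and $\concat\ws_2=r_2^{\ell_2}$ with $r_1$, $r_2$ primitive and $\ell_1,\ell_2\geq 2$. By Theorem~\ref{th:key}, the greatest conjugate of $r_1$ is a factor of $xy$ or of $yx$, and therefore of $r_2^\omega$. It is unbordered by (F3), so $\abs{r_1}\leq\abs{r_2}$ by (F4). By symmetry, $\abs{r_1}=\abs{r_2}$.

Now \eqref{eq:length} shows that $\ell_1=\ell_2$, and that $r_1$ and $r_2$ are shorter than $xy$. They are thus prefixes of $xy$ of the same length, and $r_1=r_2$. Hence $\concat\ws_1=\concat\ws_2$, and $\ws_1=\ws_2$ since $\{x,y\}$ is a code. \qed
\end{proof}

With these two lemmas, the proof of Theorem~\ref{th:main} is complete.

\section{Additional notes on the proof}

The theorem of Lyndon and Sch\"utzenberger for words, which is invoked repeatedly in \cite{hrs}, is here a consequence. If $xy\neq yx$ and $x^jy^k$ were imprimitive with $j,k\geq 2$, then $[x]^j[y]^k$ would be a witness violating Lemma~\ref{le:short}. The constant $2$ in that lemma cannot be lowered: for $x={\tt a}{\tt b}^k{\tt a}$ and $y={\tt b}$, the word $xy^k=({\tt a}{\tt b}^k)^2$ has length $2\abs{xy}-4$.

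The proof of Lemma~\ref{le:unique} also locates the witness. Let $d$ be the greatest length of an unbordered word that is a factor of $xy$ or of $yx$, and let $r$ be the prefix of $xy$ of length $d$. If $\ws$ is a witness starting with $[x,y]$, then
\[
\concat\ws=r^{\lceil\abs{xy}/d\rceil}.
\]

Two further results of \cite{hrs}, the description of the interpretations of a square and the parametric solution of $x^jy^k=z^\ell$, are of interest in their own right. Our argument bypasses them and does not reprove them. Unlike the proof in \cite{hrs}, it has not been checked by a proof assistant.

\appendix

\section{Background facts on words}\label{sec:appendix}

For completeness, we recall the standard proofs of the facts listed in Section~\ref{sec:notation}.

\medskip\noindent
\textbf{(F1)} We first show, by induction on $\abs{xy}$, that two nonempty words $x$ and $y$ satisfying a nontrivial relation are powers of a common word. This is clear if $x=y$. Otherwise, cancel the common initial entries of the two sides. One side now starts with $x$ and the other with $y$, so we have, say, $x=yt$ with $t$ nonempty. The substitution $x\mapsto yt$, $y\mapsto y$ is injective on formal products. It therefore turns the relation into a nontrivial relation between $y$ and $t$, and the induction hypothesis applies.

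A shortest word of which a nonempty $w$ is a power is primitive. If $w=r^a=s^b$ with $r$ and $s$ primitive, then $r=s$ by the previous paragraph. The same paragraph shows that words with distinct primitive roots form a code. Words with the same primitive root commute, so they do not form one.

\medskip\noindent
\textbf{(F2)} Moving the first letter $c$ of $(cs)^\ell$ to the end gives $(sc)^\ell$, and iterating this proves the first assertion. If two of the $n$ rotations of a word of length $n$ coincide, then some conjugate of the word has the form $uv=vu$ with $u$ and $v$ nonempty. That conjugate is imprimitive by (F1), and so is the word itself.

\medskip\noindent
\textbf{(F3)} Let $z$ be the greatest conjugate of a primitive word, and suppose that $z=bu=vb$ with $b$, $u$ and $v$ nonempty. Both $ub$ and $bv$ are conjugates of $z$. From $ub\leq z=vb$ we get $u\leq v$, and from $bv\leq z=bu$ we get $v\leq u$. Hence $z=bu=ub$, which contradicts (F2).

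\medskip\noindent
\textbf{(F4)} In $r^\omega$, letters at distance $\abs r$ are equal. A factor $u$ of $r^\omega$ with $\abs u>\abs r$ therefore has a border of length $\abs u-\abs r$.

\end{document}
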